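\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\title{Zero Blocks of Generic Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

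\begin{abstract}
We determine the sizes of the blocks of zeros that can be created in a generic tensor by changes of basis. More generally, we compute the dimension of the variety of tensors with a zero block of a given size, for every order, format and block size. A count of parameters predicts this dimension, but the prediction can fail. We prove that every failure is caused by just two modes of the tensor, and we express the error in terms of a solution to a Pell equation. Our formula specialises to known results on matrices and on subrepresentations of Kronecker quivers. It also decides when a tensor product of tautological bundles has non-zero top Chern class, and gives the optimal dimension expansion of a multilinear map.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments in linear algebra begin by choosing bases in which a matrix has a large block of zeros. In this paper, we find out exactly how large such a block can be made when the matrix is replaced by a tensor.

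\bigskip

{\bf Zero Blocks of Matrices.} An $n_1\times n_2$ matrix has an $r_1\times r_2$ block of zeros in suitable bases if and only if its rank is at most $(n_1-r_1)+(n_2-r_2)$. Hence a generic matrix has such a block precisely when $r_1+r_2\le\max(n_1,n_2)$. This is not what one would guess by counting parameters. The two subspaces that carry the block move in a family of dimension $r_1(n_1-r_1)+r_2(n_2-r_2)$, and the block imposes $r_1r_2$ conditions. For a $2\times2$ block in a $3\times 3$ matrix both numbers equal $4$, yet only singular matrices have the block.

A zero block shared by $m$ matrices is a subrepresentation of a representation of the $m$-arrow Kronecker quiver. Here too the parameter count can fail, and its failures are governed by the work of Kac \cite{Kac} and Schofield \cite{Schofield}.

\bigskip

{\bf Zero Blocks of Tensors.} View a tensor of format $n_1\times\cdots\times n_d$ as a multilinear form $T$ on $\C^{n_1}\times\cdots\times\C^{n_d}$. A \emph{zero block} of size $\br=(r_1,\ldots,r_d)$ is a tuple of subspaces $U_i\subseteq\C^{n_i}$ of dimensions $r_i$ with
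\[
T(U_1,\ldots,U_d)=0.
\]
The tensors that have such a block form a variety $X_\br$. Several questions reduce to knowing this variety.
\begin{enumerate}[(a)]
\item Landsberg and Micha{\l}ek \cite{LM} call the points of $X_\br$ \emph{compressible}. The border substitution method derives lower bounds on border rank from the absence of zero blocks, so the blocks present in every tensor limit what the method can prove.
\item Dualising the last mode, a zero block is a tuple of subspaces that a multilinear map sends into a space of dimension $n_d-r_d$. Maps without zero blocks are multilinear dimension expanders.
\item If $r_d=n_d$, a zero block is a product of linear spaces contained in a linear section of a Segre variety.
\end{enumerate}

The zero blocks of $T$ are the zeros of a section of a vector bundle on a product of Grassmannians. The bundle is globally generated but in general not ample, so its top Chern class may vanish even when its rank is at most the dimension of the base. The problem is to say when this happens, and how far $X_\br$ then is from filling the space of tensors.

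\bigskip

{\bf Main Result.} We give a closed formula for the dimension of $X_\br$ in all cases. The general statement is Theorem~\ref{thm:main}. For cubical tensors it takes the following form.

\begin{theorem}\label{thm:cubical}
Consider tensors of format $n\times\cdots\times n$, and suppose that at least three of $r_1,\ldots,r_d$ exceed $1$. Then
\[
\codim X_\br=\max\Big\{0,\ \prod_{i=1}^d r_i-\sum_{i=1}^d r_i(n-r_i)\Big\}.
\]
In particular, every tensor has a zero block of size $\br$ if and only if $\prod_i r_i\le\sum_i r_i(n-r_i)$.
\end{theorem}

\begin{example}
Every $5\times5\times5$ tensor has a $4\times2\times2$ zero block, since $16=4+6+6$. The analogous statement is false for $5\times3\times2$ blocks in format $10\times4\times3$, although $30=25+3+2$. There the tensors with a zero block form a hypersurface; see Example~\ref{ex:1043}.
\end{example}

Our proof studies a conormal vector to $X_\br$, which is a tensor of format $\br$. If this tensor has full rank in all but two modes, then it is controlled by a Kronecker quiver. If its rank drops in three or more modes, we rule it out by combining a dimension count with an inequality of Hall type. Consequently, passing from quivers to tensors of higher order creates no new obstruction.

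\bigskip

{\bf Related Work.} For $d=3$, the varieties $X_\br$ were introduced in \cite{LM}; see also \cite[Section 5.4]{Landsberg}. That work bounds their dimension by the parameter count, and shows that the count is sharp in cases where the block is small relative to the format. The case $r_i=n_i$ for all $i\ge3$ belongs to quiver theory \cite{Kac,Schofield}, and Reineke \cite{Reineke} used it to find the optimal dimension expansion of a tuple of matrices. To our knowledge, no criterion covering all formats was known, even for $d=3$. The corresponding problems for one subspace and symmetric or alternating forms are treated by Debarre and Manivel \cite{DM} and by Tevelev \cite{Tevelev}. Sums of subspaces of the kind that appear in Section~\ref{sec:conormal} also arise in the study of generic subrank by Derksen, Makam and Zuiddam \cite{DMZ}.

Two of our techniques are borrowed. Stratifying an incidence variety by rank is Schofield's method for homomorphisms of general quiver representations \cite{Schofield}. Using the invariance of a maximal destabilising subspace is the standard argument behind Harder--Narasimhan filtrations.

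\bigskip

{\bf Outline.} Section~\ref{sec:variety} defines the zero block variety and the defect of a pair of modes. Section~\ref{sec:main} states the main theorem and draws its consequences. We identify the conormal space in Section~\ref{sec:conormal} and treat two modes in Section~\ref{sec:two}. The Hall-type inequality is proved in Section~\ref{sec:hall}, and the proof of the main theorem is completed in Section~\ref{sec:vanishing}. The facts that we use about Kronecker modules are stated in Appendix~\ref{sec:kronecker}.

\section{The zero block variety}\label{sec:variety}

We work over $\C$, except in Corollary~\ref{cor:chern}. A property holds for a \emph{generic} point if it holds on a non-empty Zariski-open set. Fix $d\ge2$ and integers $1\le r_i\le n_i$ for $i\in[d]:=\{1,\ldots,d\}$. Let $V_i=\C^{n_i}$ and $\V=V_1^*\otimes\cdots\otimes V_d^*$. Throughout, we write
\begin{equation}\label{eq:notation}
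\alpha_i=n_i-r_i,\qquad R=\prod_{i=1}^d r_i,\qquad k_i=\frac{R}{r_i}-\alpha_i,\qquad m_{ij}=\frac{R}{r_ir_j}\quad(i\ne j).
\end{equation}
Note that $k_i=m_{ij}r_j-\alpha_i$ for each $j\ne i$.

\begin{definition}
Let $G=\prod_i\Gr(r_i,V_i)$, and let $\mathscr S_i$ be the pullback to $G$ of the tautological subbundle on the $i$-th factor. The \emph{zero block bundle} is $\mathscr B=\mathscr S_1^*\otimes\cdots\otimes\mathscr S_d^*$. The \emph{zero block variety} $X_\br\subseteq\V$ is the image of
\[
I=\{(U_1,\ldots,U_d,T)\in G\times\V \mid T(U_1,\ldots,U_d)=0\}
\]
under the projection $\pi:I\to\V$.
\end{definition}

The bundle $\mathscr B$ has rank $R$. Each $T\in\V$ restricts to a section of $\mathscr B$ whose zeros are the zero blocks of $T$, and these sections generate $\mathscr B$. Thus $I$ is a vector bundle over $G$. Since $G$ is projective, $X_\br$ is closed and irreducible. We have $\dim I=\dim\V-E$, where
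\[
E:=R-\sum_{i=1}^d\alpha_ir_i .
\]
Hence $\codim X_\br\ge\max\{0,E\}$, and we call the right hand side the \emph{expected codimension}. The next definition gives the correction term.

\begin{definition}\label{def:defect}
A pair of distinct modes $i,j$ is \emph{exceptional} if there are positive integers $u,v$ with
\begin{equation}\label{eq:pell}
u^2+v^2-m_{ij}uv=1
\end{equation}
and
\begin{equation}\label{eq:four}
u\alpha_i<vr_j,\qquad vk_i<ur_j,\qquad v\alpha_j<ur_i,\qquad uk_j<vr_i .
\end{equation}
The \emph{defect} of an exceptional pair is
\[
\varepsilon_{ij}=(ur_j-vk_i)(vr_i-uk_j).
\]
For all other pairs we set $\varepsilon_{ij}=0$.
\end{definition}

\begin{remark}\label{rem:unique}
The definition is symmetric under exchanging $(i,u)$ with $(j,v)$. The first two inequalities in \eqref{eq:four} say that
\begin{equation}\label{eq:interval}
m_{ij}-\frac vu<\frac{k_i}{r_j}<\frac uv .
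\end{equation}
These intervals are disjoint for distinct solutions of \eqref{eq:pell}, see Appendix~\ref{sec:kronecker}. So $(u,v)$ is unique when it exists. Equation \eqref{eq:pell} gives $v(m_{ij}u-v)=u^2-1\ge0$. Hence an exceptional pair has $k_i>0$, and by symmetry $k_j>0$.
\end{remark}

\section{Main theorem and its consequences}\label{sec:main}

We now state the formula for arbitrary formats.

\begin{theorem}\label{thm:main}
For every $d\ge2$, every format $n_1\times\cdots\times n_d$ and every block size $\br$,
\[
\codim X_\br=\max\Big\{0,\ E+\max_{i<j}\varepsilon_{ij}\Big\}.
\]
\end{theorem}

The defects of different pairs do not add up: only the largest one matters. They vanish under either of two simple conditions.

\begin{corollary}\label{cor:expected}
Suppose that each pair of modes $i\neq j$ satisfies at least one of the inequalities
\[
\alpha_i\alpha_j\ge r_ir_j,\qquad\qquad \frac{n_i}{n_j}+\frac{n_j}{n_i}\le m_{ij}.
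\]
Then $X_\br$ has the expected codimension.
\end{corollary}

\begin{proof}
We show that an exceptional pair violates both. Multiplying the first and third inequalities of \eqref{eq:four} gives $\alpha_i\alpha_j<r_ir_j$. The second condition always fails if $m_{ij}=1$, so let $m_{ij}\ge2$ and write $m_{ij}=\tau+1/\tau$ with $\tau\ge1$. By \eqref{eq:pell}, the ratio $u/v$ lies outside $[1/\tau,\tau]$. By symmetry we may assume that $u/v<1/\tau$. Then \eqref{eq:four} gives $\alpha_i/r_j=m_{ij}-k_i/r_j>\tau$ and $r_i>\tau\alpha_j$. Therefore $n_i=\alpha_i+r_i>\tau(r_j+\alpha_j)=\tau n_j$, and so $n_i/n_j+n_j/n_i>m_{ij}$.
\end{proof}

The first condition holds for all pairs when $2r_i\le n_i$ for all $i$. The second holds for all pairs in Theorem~\ref{thm:cubical}, because there $n_i=n_j$ and $m_{ij}\ge2$. So Theorem~\ref{thm:cubical} follows from Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:chern}
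Over any algebraically closed field, the following are equivalent:
\begin{enumerate}[(i)]
\item every tensor has a zero block of size $\br$;
\item a generic tensor has a zero block of size $\br$;
\item the top Chern class $c_R(\mathscr B)$ is non-zero;
\item $E+\varepsilon_{ij}\le0$ for all $i<j$.
\end{enumerate}
Over $\C$, if these conditions hold then the zero blocks of a generic tensor form a smooth variety of pure dimension $-E$. When $E=0$, their number is $\int_G c_R(\mathscr B)$.
\end{corollary}

\begin{proof}
Conditions (i) and (ii) agree since $X_\br$ is closed. A section with no zeros forces $c_R(\mathscr B)=0$, so (iii) implies (i). If (ii) holds, the generic fibre of $\pi$ is non-empty of pure codimension $R$ in $G$. Its cycle represents $c_R(\mathscr B)$, by \cite[Proposition 14.1]{Fulton}. A non-zero effective cycle on a projective variety has positive degree, so (iii) holds. Condition (iii) is a statement about Schubert calculus on $G$ and does not depend on the field. Over $\C$, conditions (i) and (iv) agree by Theorem~\ref{thm:main}. The last two assertions follow from generic smoothness of $\pi$.
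\end{proof}

The following examples show the defect at work.

\begin{example}[Matrices]
Let $d=2$. Then $m_{12}=1$ and the only positive solution of \eqref{eq:pell} is $(1,1)$. The pair is exceptional when $0<\alpha_1<r_2$ and $0<\alpha_2<r_1$, and then $\varepsilon_{12}=\alpha_1\alpha_2$. We obtain $\codim X_\br=(r_2-\alpha_1)(r_1-\alpha_2)$, the codimension of the matrices of rank at most $\alpha_1+\alpha_2$.
\end{example}

\begin{example}[The remaining cubical cases]
Consider the format $n\times\cdots\times n$ with $d\geq 3$ and $\br=(a,b,1,\ldots,1)$. If $a=1$ or $b=1$, no pair is exceptional. Otherwise only the pair $1,2$ can be, and
\[
\codim X_\br=\max\big\{0,\ (a+b-n)_+^2-(d-2)(n-1)\big\}.
\]
For instance, $3\times3\times1$ blocks in format $4\times4\times4$ have $E=0$, but they occur only on a hypersurface.
\end{example}

\begin{example}[A defect with all $r_i\ge2$]\label{ex:1043}
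Take the format $10\times4\times3$ and $\br=(5,3,2)$, so that $E=0$. We have $m_{12}=2$, $k_1=1$ and $k_2=9$. The solution $(u,v)=(1,2)$ satisfies \eqref{eq:four} and gives $\varepsilon_{12}=1$. The other pairs are not exceptional, so $X_\br$ is a hypersurface.

This can be checked directly. The ten slices of a generic $T$ annihilate a pencil in $\C^4\otimes\C^3$. A zero block exists if and only if $U_2\otimes U_3$ meets the pencil for some $U_2,U_3$, that is, if and only if the pencil contains a non-zero matrix of rank at most $2$. Such matrices have codimension $2$, so this is one condition on the pencil.
\end{example}

\begin{example}[Fibonacci numbers]
When $m_{ij}=3$, the solutions of \eqref{eq:pell} are pairs of alternate Fibonacci numbers. Take the format $49\times18\times4$ and $\br=(20,11,3)$. Again $E=0$. Here $k_1=4$ and $k_2=53$, and $(u,v)=(3,8)$ turns \eqref{eq:four} into
\[
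87<88,\qquad 32<33,\qquad 56<60,\qquad 159<160 .
\]
Hence $\varepsilon_{12}=1$, and a generic tensor has no zero block of this size.
\end{example}

We close this section with two reformulations.

\begin{example}[Multilinear dimension expanders]
Let $B:(\C^n)^{d-1}\to\C^n$ be a generic multilinear map with $d\ge3$. Let $2\le r_1,\ldots,r_{d-1}\le n$ and $0\le w\le n-2$. Apply Theorem~\ref{thm:cubical} with $r_d=n-w$. It shows that $B(U_1,\ldots,U_{d-1})$ spans a space of dimension greater than $w$, for all subspaces $U_i$ of dimensions $r_i$, if and only if
\[
(r_1\cdots r_{d-1}-w)(n-w)>\sum_{i=1}^{d-1}r_i(n-r_i).
\]
When the inequality fails, no multilinear map has this property.
\end{example}

\begin{example}[Generic quantum satisfiability]
Consider $d$ particles with local dimensions $r_1,\ldots,r_d$. For each $i$, impose a generic projector of rank $\alpha_i$ on all particles except the $i$-th. By Proposition~\ref{prop:conormal} below, the states annihilated by all $d$ projectors form a space of dimension $\max\{0,E+\max\varepsilon_{ij}\}$. For $d=3$ this solves the generic satisfiability problem on a triangle in all local dimensions. The main term $E$ is the value given by Shearer's bound, which is known to be attained for suitable large local dimensions \cite{HLSZ}.
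\end{example}

\section{The conormal space}\label{sec:conormal}

In this section we turn the computation of $\codim X_\br$ into a problem about intersections of subspaces. Fix vector spaces $U_i$ of dimensions $r_i$, and set
\[
W_i=\bigotimes_{j\ne i}U_j,\qquad\qquad \cA=\bigoplus_{i=1}^d (W_i^*)^{\alpha_i}.
\]
A point $A\in\cA$ is a list of $\alpha_i$ linear forms on each $W_i$. Let $K_i\subseteq W_i$ be their common kernel. For generic $A$, the $K_i$ are generic subspaces of dimensions $\max\{0,k_i\}$. Regarding $U_i\otimes K_i$ as a subspace of $U_1\otimes\cdots\otimes U_d$, we define
\[
Y(A)=\bigcap_{i=1}^d\,(U_i\otimes K_i),\qquad\qquad Y_{ij}(A)=(U_i\otimes K_i)\cap(U_j\otimes K_j).
\]
Thus $y\in Y(A)$ if and only if each linear form in $A$ contracts with $y$ to give zero. A form on $W_i$ contracts with $y$ to a vector in $U_i$, so it imposes $r_i$ linear equations.

\begin{proposition}\label{prop:conormal}
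For generic $A\in\cA$ we have $\codim X_\br=\dim Y(A)$.
\end{proposition}

\begin{proof}
By generic smoothness, $\codim X_\br$ is the corank of $d\pi$ at a generic point of $I$. The group $\prod_i\GL(V_i)$ acts transitively on $G$, so we may fix the subspaces $U_i\subseteq V_i$. Let $T$ be generic among the tensors that vanish on $U_1\times\cdots\times U_d$. Choose a basis $v_{i1},\ldots,v_{i\alpha_i}$ of a complement of $U_i$ in $V_i$. Inserting $v_{it}$ in the $i$-th mode of $T$ gives a linear form $f_{it}\in W_i^*$. The forms $f_{it}$ involve disjoint sets of entries of $T$, all outside the zero block. Hence they constitute a generic point $A\in\cA$.

A tangent vector to $I$ consists of maps $\phi_i:U_i\to V_i/U_i$ and a tensor $\dot T\in\V$ such that
\[
\dot T(x_1,\ldots,x_d)+\sum_{i=1}^d T(x_1,\ldots,\phi_i(x_i),\ldots,x_d)=0\qquad\text{for all }x_i\in U_i .
\]
So the image of $d\pi$ consists of those $\dot T$ whose restriction to $U_1\otimes\cdots\otimes U_d$ lies in $\sum_{i,t}U_i^*\otimes f_{it}$. The annihilator of this image is $Y(A)$.
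\end{proof}

\begin{definition}
Let $h_{ij}$ be the dimension of $Y_{ij}(A)$ for generic $A$, and let
\[
\gamma_{ij}=\sum_{l\ne i,j}\alpha_lr_l .
\]
\end{definition}

The space $Y(A)$ is cut out of $Y_{ij}(A)$ by $\gamma_{ij}$ linear equations. Therefore
\begin{equation}\label{eq:lower}
\dim Y(A)\ge h_{ij}-\gamma_{ij}\ge E\qquad\text{for all }i\ne j.
\end{equation}
We will show that the best of these bounds is attained, provided it is non-negative.

\section{Two modes}\label{sec:two}

We compute $h_{ij}$ from the results recalled in Appendix~\ref{sec:kronecker}. Group the modes other than $i$ and $j$ into one space $\C^m$, where $m=m_{ij}$. The inclusion $K_i\subseteq U_j\otimes\C^m$ defines a Kronecker module $N=(K_i,U_j)$ with $m$ arrows. If $k_i>0$ and $A$ is generic, then $N$ is a generic module of dimension $(k_i,r_j)$.

\begin{proposition}\label{prop:two}
We have $h_{ij}=\max\{0,\ R-\alpha_ir_i-\alpha_jr_j+\varepsilon_{ij}\}$.
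\end{proposition}

\begin{proof}
If $k_i\le0$ or $k_j\le0$, both sides vanish, by Remark~\ref{rem:unique}. So suppose that $k_i,k_j>0$. Let $A_j\subseteq U_i^*\otimes(\C^m)^*$ be the span of the given forms on $W_j$. Then
\[
M=\big(U_i^*,\ (U_i^*\otimes(\C^m)^*)/A_j\big)
\]
is a generic Kronecker module of dimension $(r_i,k_j)$. An element of $Y_{ij}(A)$ is a linear map $U_i^*\to K_i$ for which the induced map $U_i^*\otimes(\C^m)^*\to U_j$ vanishes on $A_j$. In other words, $Y_{ij}(A)=\Hom(M,N)$. By Theorem~\ref{thm:schofield}(a),
\[
h_{ij}=\max_{N'\subseteq N}\lambda(N'),\qquad\text{where}\quad \lambda(N')=r_i\dim N_1'-\alpha_j\dim N_2' .
\]
Note that $\lambda(N)=R-\alpha_ir_i-\alpha_jr_j$.

If $L$ is a semistable module and $L'\subseteq L$, then
\begin{equation}\label{eq:ss}
\lambda(L')\le\frac{\dim L_2'}{\dim L_2}\,\lambda(L)\le\max\{0,\lambda(L)\}.
\end{equation}
Suppose that no solution of \eqref{eq:pell} satisfies \eqref{eq:interval}. Then $\varepsilon_{ij}=0$. Moreover $N$ is semistable, by Lemma~\ref{lem:imaginary} and Theorems~\ref{thm:kac} and~\ref{thm:schofield}(b). So the claim follows from \eqref{eq:ss}.

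Now let $(u,v)$ satisfy \eqref{eq:pell} and \eqref{eq:interval}. By Theorem~\ref{thm:kac}, we have $N\cong P^p\oplus Q^q$, where $P$ and $Q$ are semistable of dimensions $(u,v)$ and $(mu-v,u)$. Solving for the multiplicities gives
\[
p=vr_j-u\alpha_i>0,\qquad q=ur_j-vk_i>0 .
\]
We also have
\[
\lambda(P)=ur_i-v\alpha_j,\qquad\lambda(Q)=uk_j-vr_i,\qquad \lambda(P)/v>\lambda(Q)/u .
\]
Apply \eqref{eq:ss} to $N'\cap P^p$ and to the image of $N'$ in $Q^q$. This yields
\[
h_{ij}=p\max\{0,\lambda(P)\}+q\max\{0,\lambda(Q)\},
\]
where the maximum is attained by one of $0$, $P^p$ and $N$. The pair $i,j$ is exceptional exactly when $\lambda(P)>0>\lambda(Q)$. In that case $h_{ij}=\lambda(N)-q\lambda(Q)=\lambda(N)+\varepsilon_{ij}$. Otherwise $\lambda(P)$ and $\lambda(Q)$ are both non-negative or both non-positive, and $h_{ij}=\max\{0,\lambda(N)\}$.
\end{proof}

\section{A Hall-type inequality}\label{sec:hall}

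In this section we assume that $d\ge3$ and that no pair of modes forces $Y(A)$ to be non-zero:
\begin{equation}\label{eq:hyp}
h_{ij}\le\gamma_{ij}\qquad\text{for all }i\ne j .
\end{equation}
By \eqref{eq:lower}, this implies $E\le0$. We deduce an inequality that involves all modes at once.

\begin{definition}
Let $K\subseteq W_i$ be a subspace and let $j\ne i$. The \emph{support} $\supp_j K$ is the smallest subspace $U'\subseteq U_j$ such that $K\subseteq U'\otimes\bigotimes_{l\ne i,j}U_l$. We write $\sigma_j(K)$ for its dimension.
\end{definition}

\begin{proposition}\label{prop:hall}
Assume \eqref{eq:hyp} and let $A\in\cA$ be generic. For every mode $i$ and every subspace $K\subseteq K_i$,
\[
r_i\dim K\le\sum_{j\ne i}\alpha_j\,\sigma_j(K).
\]
\end{proposition}

\begin{proof}
We may assume that $k_i>0$. For each $j\ne i$, the pair $(K,\supp_jK)$ is a submodule of the generic Kronecker module $(K_i,U_j)$. We distinguish two cases.

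First suppose that $k_i^2+r_j^2\le m_{ij}k_ir_j$ for all $j\ne i$. Then each of these modules is semistable, by Lemma~\ref{lem:imaginary}, so $\sigma_j(K)\ge r_j\dim K/k_i$. Since $E\le0$, we obtain
\[
\sum_{j\ne i}\alpha_j\sigma_j(K)\ge\frac{\dim K}{k_i}\sum_{j\ne i}\alpha_jr_j\ge\frac{\dim K}{k_i}(R-\alpha_ir_i)=r_i\dim K .
\]

Now suppose that $k_i^2+r_j^2>m_{ij}k_ir_j$ for some $j\ne i$, and fix this $j$. By Theorem~\ref{thm:kac}, the group $\GL(U_j)$ has a dense orbit on $\Gr(k_i,W_i)$, and the generic subspace $K_i$ lies in it. The group $H=\prod_{l\ne i,j}\GL(U_l)$ commutes with $\GL(U_j)$, so it preserves the dense orbit. Hence for each $g\in H$ there is $g'\in\GL(U_j)$ with $(g'\otimes g)K_i=K_i$.

Consider the function
\[
\varphi(K)=\sum_{l\ne i}\alpha_l\sigma_l(K)-r_i\dim K
\]
on subspaces of $K_i$. The support of a sum is the sum of the supports, and the support of an intersection lies in the intersection of the supports. Therefore
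\[
\varphi(K+K')+\varphi(K\cap K')\le\varphi(K)+\varphi(K').
\]
It follows that a sum of minimisers of $\varphi$ is a minimiser. So there is a unique largest minimiser $K^*$, and it is preserved by every $g'\otimes g$ as above. If $K^*=0$, then $\varphi\ge0$ as required. Otherwise, for each $l\ne i,j$, the space $\supp_lK^*$ is non-zero and invariant under $\GL(U_l)$, hence equal to $U_l$. Thus
\[
\varphi(K^*)=\gamma_{ij}+\alpha_j\sigma_j(K^*)-r_i\dim K^* .
\]
Contracting an element of $U_i\otimes K^*$ with a form on $W_j$ gives a vector in $\supp_jK^*$. So membership in $U_j\otimes K_j$ imposes at most $\alpha_j\sigma_j(K^*)$ equations on $U_i\otimes K^*$, and
\[
h_{ij}\ge r_i\dim K^*-\alpha_j\sigma_j(K^*).
\]
We conclude that $\varphi(K^*)\ge\gamma_{ij}-h_{ij}\ge0$.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

We now show that \eqref{eq:hyp} forces $Y(A)=0$, and deduce Theorem~\ref{thm:main}.

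Let $y\in U_1\otimes\cdots\otimes U_d$ be non-zero. Its \emph{multilinear rank} is $\bs=(s_1,\ldots,s_d)$, where $s_i$ is the rank of $y$ as a linear map $U_i^*\to W_i$. Write $S=\prod_is_i$. The tensor $y$ lies in a product of subspaces of dimensions $s_1,\ldots,s_d$, so
\begin{equation}\label{eq:admissible}
1\le s_i\le r_i\qquad\text{and}\qquad s_i\le S/s_i\qquad\text{for all }i .
\end{equation}
We call the mode $i$ \emph{deficient} if $s_i<r_i$. The tensors of multilinear rank $\bs$ form an open subset of a vector bundle of rank $S$ over $\prod_i\Gr(s_i,U_i)$. Their dimension is therefore $S+\sum_is_i(r_i-s_i)$. The next lemma compares this number with the number of conditions that such a tensor imposes on $A$.

\begin{lemma}\label{lem:numeric}
Let $\bs$ satisfy \eqref{eq:admissible} and have at least three deficient modes. Suppose that $E\le0$ and that
\begin{equation}\label{eq:halls}
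r_is_i\le\sum_{j\ne i}\alpha_js_j\qquad\text{for all }i.
\end{equation}
Then
\[
S+\sum_{i=1}^ds_i(r_i-s_i)\le\sum_{i=1}^d\alpha_is_i .
\]
\end{lemma}

\begin{proof}
Put $x_i=s_i/r_i$, and number the modes so that $x_1\le x_2\le\cdots\le x_d$. Let $R'=r_3\cdots r_d$ and $S'=s_3\cdots s_d$. The third mode is deficient, so $R'\ge S'+1$.

Let $w=\sum_{j\ge2}\alpha_js_j$. We have $\sum_{j\ge2}\alpha_jr_j\le w/x_2$. Since $E\le0$, this gives $\alpha_1s_1=x_1\alpha_1r_1\ge x_1(R-w/x_2)$. Moreover $w\ge r_1s_1$, by \eqref{eq:halls}. Hence
\[
\sum_{i=1}^d\alpha_is_i\ \ge\ x_1R+w\Big(1-\frac{x_1}{x_2}\Big)\ \ge\ s_1r_2R'+r_1s_1-\frac{s_1^2r_2}{s_2}.
\]
Subtracting $S+\sum_is_i(r_i-s_i)$ and rearranging, we find that
\begin{multline*}
\sum_{i=1}^d\alpha_is_i-S-\sum_{i=1}^ds_i(r_i-s_i)\\
\ge\ s_1(r_2-s_2)\Big[R'-\frac{s_1}{s_2}-\frac{s_2}{s_1}\Big]+\Big[s_1s_2(R'-S')-\sum_{l\ge3}s_l(r_l-s_l)\Big].
\end{multline*}
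It remains to see that both brackets are non-negative. By \eqref{eq:admissible}, the ratios $s_1/s_2$ and $s_2/s_1$ are at most $S'$, and one of them is at most $1$. Their sum is thus at most $S'+1\le R'$. For the second bracket, expand $R'=\prod_{l\ge3}(s_l+(r_l-s_l))$ and keep the terms of degree at most one in the differences $r_l-s_l$. Using \eqref{eq:admissible} again,
\[
s_1s_2(R'-S')\ge\sum_{l\ge3}\frac{S}{s_l}(r_l-s_l)\ge\sum_{l\ge3}s_l(r_l-s_l).\qedhere
\]
\end{proof}

\begin{remark}
The third deficient mode is used only to pass from $S'$ to $S'+1$. Without it, the first bracket is negative exactly when $s_1^2+s_2^2>R's_1s_2$. This is the region that contains the solutions of the Pell equation \eqref{eq:pell}.
\end{remark}

\begin{theorem}[Vanishing Theorem]\label{thm:vanishing}
Let $d\ge3$ and assume \eqref{eq:hyp}. Then $Y(A)=0$ for generic $A\in\cA$.
\end{theorem}

\begin{proof}
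For each multilinear rank $\bs$ of a non-zero tensor, consider
\[
J_\bs=\{(y,A)\mid y\in Y(A)\text{ has multilinear rank }\bs\}.
\]
There are finitely many $\bs$, so it suffices to show that no projection $J_\bs\to\cA$ is dominant. We use two observations. First, a form on $W_i$ contracts with $y$ to zero if and only if it annihilates the image of $y:U_i^*\to W_i$. For fixed $y$, this is a linear condition of codimension $s_i$ on the form. Second, every non-empty fibre of $J_\bs\to\cA$ has positive dimension, because $y$ can be rescaled.

\emph{At most two deficient modes.} Choose $i\ne j$ such that $s_l=r_l$ for all $l\ne i,j$. Fix generic forms on $W_i$ and $W_j$, and let $\cA'$ be the space of the remaining forms. The tensor $y$ ranges over a subset of $Y_{ij}(A)$, which has dimension $h_{ij}$. Each such $y$ imposes exactly $\gamma_{ij}$ conditions on $\cA'$. So the pairs $(y,A')$ that arise form a set of dimension at most $\dim\cA'+h_{ij}-\gamma_{ij}\le\dim\cA'$. Its non-empty fibres over $\cA'$ have positive dimension, so it does not dominate $\cA'$. This holds for a generic choice of the fixed forms, so $J_\bs$ does not dominate $\cA$.

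\emph{At least three deficient modes.} Suppose that $J_\bs\to\cA$ is dominant, and take $(y,A)\in J_\bs$ with $A$ generic. For each $i$, the image $K$ of $y:U_i^*\to W_i$ is a subspace of $K_i$ with $\dim K=s_i$ and $\sigma_j(K)=s_j$ for all $j\ne i$. Hence \eqref{eq:halls} holds, by Proposition~\ref{prop:hall}. Lemma~\ref{lem:numeric} now gives
\[
\dim J_\bs=\dim\cA+S+\sum_is_i(r_i-s_i)-\sum_i\alpha_is_i\le\dim\cA .
\]
This is impossible for a dominant map whose non-empty fibres have positive dimension.
\end{proof}

The main theorem follows by adjoining one more mode.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=\max\{0,E+\max_{i<j}\varepsilon_{ij}\}$. Proposition~\ref{prop:two} gives $h_{ij}-\gamma_{ij}=\max\{-\gamma_{ij},E+\varepsilon_{ij}\}$, and therefore
\[
c=\max\Big\{0,\ \max_{i<j}(h_{ij}-\gamma_{ij})\Big\}.
\]
By Proposition~\ref{prop:conormal}, we must show that $\dim Y(A)=c$ for generic $A$. The inequality $\dim Y(A)\ge c$ is \eqref{eq:lower}.

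For the reverse inequality, adjoin a mode $0$ with $r_0=1$ and $\alpha_0=c$. We mark the data of the enlarged problem, which has $d+1\ge3$ modes, with tildes. The new forms are $c$ generic linear forms on $U_1\otimes\cdots\otimes U_d$. So $\widetilde Y$ is the intersection of $Y(A)$ with $c$ generic hyperplanes.

We check \eqref{eq:hyp} for the enlarged problem. For distinct $i,j\in[d]$ we have
\[
\widetilde h_{ij}=h_{ij}\le\gamma_{ij}+c=\widetilde\gamma_{ij}.
\]
For the new pairs, $\widetilde h_{0i}=\max\{0,r_ik_i-c\}$ and $\widetilde\gamma_{0i}=\sum_{l\in[d]\setminus\{i\}}\alpha_lr_l$. Since $r_ik_i-\widetilde\gamma_{0i}=E\le c$, we get $\widetilde h_{0i}\le\widetilde\gamma_{0i}$. Theorem~\ref{thm:vanishing} shows that $\widetilde Y=0$. Hence $\dim Y(A)\le c$.
\end{proof}

\appendix

\section{Kronecker modules}\label{sec:kronecker}

This appendix states the results of Kac and Schofield in the form in which we apply them.

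\begin{definition}
A \emph{Kronecker module} with $m\ge1$ arrows is a pair of finite-dimensional vector spaces $N=(N_1,N_2)$ with a linear map $N_1\otimes(\C^m)^*\to N_2$. Its \emph{dimension} is $(\dim N_1,\dim N_2)$. The \emph{Euler form} is
\[
\langle(a_1,a_2),(b_1,b_2)\rangle=a_1b_1+a_2b_2-ma_1b_2 .
\]
A module of dimension $(k,b)$ with $b\ge1$ is \emph{semistable} if every submodule, of dimension $(k',b')$ say, satisfies $k'b\le kb'$. A dimension vector is a \emph{Schur root} if a generic module of that dimension has only scalar endomorphisms.
\end{definition}

A direct sum of copies of a semistable module is semistable.

\begin{theorem}[{Schofield \cite[Theorems 5.4 and 6.1]{Schofield}}]\label{thm:schofield}
\mbox{}
\begin{enumerate}[(a)]
\item For a generic pair of modules $M,N$ of given dimensions,
\[
\dim\Hom(M,N)=\max_{N'\subseteq N}\langle\dim M,\dim N'\rangle .
\]
\item If $(k,b)$ is a Schur root with $b\geq 1$, then a generic module of dimension $(k,b)$ is semistable.
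\end{enumerate}
\end{theorem}

Part (a) is stated in \cite{Schofield} for $\operatorname{Ext}^1$. The two versions agree because $\dim\Hom-\dim\operatorname{Ext}^1$ is the Euler form.

We next describe the positive solutions of $u^2+v^2-muv=1$. For $m=1$ the only one is $(1,1)$. For $m\ge2$, put $u_0=0$, $u_1=1$ and $u_{t+1}=mu_t-u_{t-1}$. Descent along $(u,v)\mapsto(mu-v,u)$, for $u<v$, shows that the solutions are $(u_t,u_{t+1})$ and $(u_{t+1},u_t)$ with $t\ge1$. The open intervals $(m-v/u,\ u/v)$ are then the gaps between consecutive terms of the increasing sequence $u_t/u_{t+1}$ and of the decreasing sequence $u_{t+1}/u_t$. In particular, for every $m$ these intervals are pairwise disjoint and lie in the region $z^2-mz+1>0$.

\begin{theorem}[{Kac \cite[Theorem 4]{Kac}}]\label{thm:kac}
Let $1\le k\le mb$ and $k^2+b^2>mkb$. Then $\GL_k\times\GL_b$ has a dense orbit on the space of modules of dimension $(k,b)$. There is a positive solution of $u^2+v^2-muv=1$ with $m-v/u\le k/b\le u/v$, and the modules in the dense orbit have the form $P^p\oplus Q^q$ with $p,q\ge0$. Here $P$ and $Q$ are generic modules whose dimensions are the Schur roots $(u,v)$ and $(mu-v,u)$.
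\end{theorem}

For $m=1$ and $m=2$, this is the classical normal form of a generic matrix and of a generic pencil. The remaining dimension vectors are covered by a standard count, which we include.

\begin{lemma}\label{lem:imaginary}
If $k,b\ge1$ and $k^2+b^2\le mkb$, then a generic module of dimension $(k,b)$ is semistable.
\end{lemma}

\begin{proof}
Suppose that a generic module has a submodule of dimension $(xk,yb)$ with $0\le y<x\le1$. The pairs of subspaces form a family of dimension $k^2x(1-x)+b^2y(1-y)$, and each pair imposes $mkb\,x(1-y)$ conditions on the module. Hence
\[
k^2x(1-x)+b^2y(1-y)\ge mkb\,x(1-y)\ge(k^2+b^2)\,x(1-y).
\]
This rearranges to $(y-x)\big(k^2x+b^2(1-y)\big)\ge0$, which contradicts $y<x$.
\end{proof}

\end{document}
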